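\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sI}{{\sf I}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sS}{{\sf S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Extreme statistics of non-intersecting Brownian paths from a single path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formulas of Nguyen and Remenik for the joint density of the maximal height of $N$ non-intersecting Brownian bridges, excursions or reflected bridges and the time at which it is reached. The Karlin--McGregor exchange of paths does not move the upper envelope of the system. This reduces the problem to the classical case of one path, and the three models are handled by one computation with $N\times N$ matrices. The computation also corrects a constant in the half-line formulas. In a separate section we give a short proof of the small deviation inequalities for the argmax.
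\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $B_1(t)<\dots<B_N(t)$, $t\in(0,1)$, be $N$ Brownian paths which leave the origin at time $0$, return to it at time $1$, and are conditioned never to meet in between. The paths may move on the whole line, or on the half-line with an absorbing or a reflecting wall at the origin. These are the models of non-intersecting \emph{Brownian bridges} (bb), \emph{Brownian excursions} (be) and \emph{reflected Brownian bridges} (rbb); their construction is recalled in Section \ref{sec:models}. We are interested in
\[
\cm=\max_{t\in[0,1]}B_N(t)\qquad\text{and}\qquad\ct=\min\{t\in[0,1]:B_N(t)=\cm\}.
\]
Nguyen and Remenik \cite{NR17b} computed the joint density of $\cm$ and $\ct$ in the three cases. The purpose of this paper is to show that their formulas follow in a few steps from the case $N=1$. We first describe the background and the earlier derivations.

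\subsection{The Airy process and earlier work}

The pair $(\cm,\ct)$ is a finite $N$ counterpart of the max and the argmax of the Airy$_2$ process minus a parabola, which describe the energy and the endpoint of the optimal path in point-to-line last passage percolation \cite{Joh03}. Moreno Flores, Quastel and Remenik \cite{MQR13} found the joint density of that pair, starting from a Fredholm determinant formula for the probability of staying below a curve \cite{CQR13}.

The proof in \cite{NR17b} takes the same route. The extended Hermite kernels are turned into path-integral kernels by means of \cite{BCR15}, and a continuum limit gives the probability of staying below a curve on a bounded time interval. The curve is then raised on a short window, and the height of the perturbation, the width of the window and the length of the interval are sent to their limits in turn, inside an operator determinant. On the half-line this uses Doob's formula for a Brownian bridge between two lines.

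Before that, Rambeau and Schehr \cite{RS11} had computed the joint density for bridges and excursions by a fermionic path-integral calculation, regularized by a cutoff at the barrier. For bridges their answer is a bordered determinant of Hermite polynomials. The law of $\cm$ alone can be obtained from the Karlin--McGregor formula and the reflection principle \cite{SMCR08,KIK08,Fei08}; see \cite{Rah26} for recent formulas with general starting points.

\subsection{The maximum and its location}

To treat the three models together we introduce the following parameters:
\[
\begin{array}{c|ccc}
\star & \text{bb} & \text{be} & \text{rbb}\\ \hline
\eta & 0 & -1 & 1\\
c=1+\eta^2 & 1 & 2 & 2\\
\Lambda & \{0,1,2,\dots\} & \{1,3,5,\dots\} & \{0,2,4,\dots\}
\end{array}
\]
We agree that $0^0=1$, so that in the bb case every series in powers of $\eta$ reduces to its first term. Let $\Lambda_N$ consist of the $N$ smallest elements of $\Lambda$. Let $\varphi_n$ be the Hermite functions, which form the orthonormal basis of $L^2(\rr)$ determined by
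\begin{equation}\label{eq:gen}
\sum_{n\geq0}\frac{z^n}{\sqrt{n!}}\,\varphi_n(u)=\pi^{-1/4}e^{-u^2/2+\sqrt2uz-z^2/2},
\end{equation}
and let $\sK$ be the orthogonal projection onto the span of $\{\varphi_n\}_{n\in\Lambda_N}$. For $m>0$ put
\[
\varrho_mf(x)=f(2m-x),\qquad\varrho^\star_m=c\sum_{k\geq1}(-\eta)^{k-1}\varrho_{km},\qquad\sA_m=\sK\varrho^\star_{\sqrt2m}\sK .
\]
For $t\in(0,1)$ write $g=g(t)=(2t(1-t))^{-1/2}$ and define
\begin{align}
\psi_{m,t}(n)&=\sqrt2\,g^{3/2}\Big(\frac{1-t}{t}\Big)^{n/2}\big[\varphi_n'(mg)+(2t-1)mg\,\varphi_n(mg)\big],\label{eq:psi}\\
\psi^\star_{m,t}(n)&=\sqrt c\,\sum_{k\geq0}(-\eta)^ke^{2k(k+1)(2t-1)m^2g^2}\,\psi_{(2k+1)m,t}(n),\label{eq:psistar}
\end{align}
together with the rank one kernel
\[
\Psi_{m,t}(x,y)=\sum_{n,n'\in\Lambda_N}\psi^\star_{m,t}(n)\,\psi^\star_{m,1-t}(n')\,\varphi_n(x)\varphi_{n'}(y).
\]
Both $\sA_m$ and $\Psi_{m,t}$ are just $N\times N$ matrices in the basis $\{\varphi_n\}_{n\in\Lambda_N}$.

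\begin{thm}\label{thm:main}
In each of the three models, for every $N\geq1$ and $m>0$,
\begin{equation}\label{eq:max}
\pp(\cm\leq m)=\det(\sI-\sA_m)>0 .
\end{equation}
The maximizer of $B_N$ is almost surely unique, and $(\cm,\ct)$ has a density on $(0,\infty)\times(0,1)$, given by
\begin{equation}\label{eq:dens}
\begin{split}
f(m,t)&=\det(\sI-\sA_m+\Psi_{m,t})-\det(\sI-\sA_m)\\
&=\tr\!\big[(\sI-\sA_m)^{-1}\Psi_{m,t}\big]\det(\sI-\sA_m).
\end{split}
\end{equation}
\end{thm}

This comprises Theorems 1.2, 1.5 and 1.6 of \cite{NR17b} (we follow the numbering and formulas of the arXiv version). In the bb case the determinant in \eqref{eq:max} is written there as $F_{{\rm LOE},N}(4m^2)$. This is by the earlier result \cite[Thm.~1.2]{NR17a}, which states that for bridges
\begin{equation}\label{eq:loe}
4\cm^2\overset{\rm (d)}{=}\lambda_{\rm LOE}(N),
\end{equation}
where $\lambda_{\rm LOE}(N)$ is the largest eigenvalue of $Y^{\sf T}Y$ for an $(N+1)\times N$ matrix $Y$ of independent standard Gaussians, and $F_{{\rm LOE},N}$ is its distribution function. Like \cite{NR17b}, we quote this identity. It plays no part in the proof of Theorem \ref{thm:main}.

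\begin{rem*}
For be and rbb, the definition of $\psi^\star_{m,t}$ in \cite{NR17b} has the prefactor $2$ where \eqref{eq:psistar} has $\sqrt c=\sqrt2$. Since \eqref{eq:dens} is linear in $\Psi_{m,t}$, that choice gives $2f$, which has total mass $2$. The correct constant can be checked at $N=1$: the tail $2e^{-2m^2}$ of the maximum of a reflected bridge is twice that of a bridge, and not four times.
\end{rem*}

The idea of the proof is the following. Exchanging two paths after they meet leaves the upper envelope of the system as it was. The Karlin--McGregor cancellation \cite{KM59} therefore applies to the argmax, and we may compute with independent paths. One of them realizes the maximum while the others stay below it. For that one path, the density of the max and the argmax is a function of the starting point times a function of the endpoint. This is the rank one perturbation in \eqref{eq:dens}, and it only remains to read off Taylor coefficients from \eqref{eq:gen}.

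The ingredients are classical. The factorization for one path is found in \cite{She79,CFS87} (see also the survey \cite{Kha21}); we include a proof. Separating the endpoints and then merging them is standard, and is done in \cite{TW07,RS11}. Our contribution is to pass from one path to $N$ paths through the envelope, which removes the need for perturbed barriers, cutoffs and operator limits.

\subsection{Small deviations for the argmax}

We also give a short proof of the tail bounds of \cite{NR17b}.

\begin{thm}\label{thm:tails}
Consider non-intersecting Brownian bridges and fix $\ep_0\in(0,\frac12)$. There are constants $C,n_0\geq1$ such that, whenever $N\ep^3\geq n_0$,
\begin{align*}
\pp\big(|\ct-\tfrac12|>\ep\big)&\leq C\ep^{-1}e^{-\frac{32}3N\ep^3+CN^{2/3}\ep^2}&&\text{if }\ep\leq\ep_0,\\
\pp\big(|\ct-\tfrac12|>\ep\big)&\geq e^{-CN\ep^3}&&\text{if }\ep<\tfrac16 .
\end{align*}
\end{thm}

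Since $\ep^{-1}\leq N^{1/3}$ and $\frac12\tanh\frac13<\frac16$, this contains \cite[Thm.~1.4]{NR17b}. We do not revisit the $N\to\infty$ limits which are deduced from the densities in that paper.

\subsection*{Outline}
Section \ref{sec:km} computes the joint density when the endpoints are distinct. In Section \ref{sec:joint} we merge the endpoints and obtain Theorem \ref{thm:main}. Section \ref{sec:tails}, which is not needed for the main result, proves Theorem \ref{thm:tails}.

\section{Hitting densities and a Karlin--McGregor formula for the argmax}\label{sec:km}

\subsection{A single path}

Let $X$ be Brownian motion (bb), Brownian motion killed at $0$ (be), or Brownian motion reflected at $0$ (rbb). Write
\[
p_t(a)=\frac{e^{-a^2/2t}}{\sqrt{2\pi t}},\qquad\ell_t(a)=-p_t'(a)=\frac{a\,e^{-a^2/2t}}{\sqrt{2\pi t^3}},\qquad\sS_xF(x)=F(x)+\eta F(-x).
\]
The transition density of $X$ is $p^\star_t(x,y)=\sS_y\,p_t(x-y)$. Let $W^t_{x,y}$ be the law of the bridge of $X$ from $x$ to $y$ in time $t$, multiplied by $p_t^\star(x,y)$.

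Given a level $m>x\vee y$, let $q_t(x,y)=W^t_{x,y}(\max X\leq m)$, and let $t\mapsto h_t(x)$ be the density of the time at which $X$, started at $x$, first hits $m$. We leave the dependence on $m$ implicit. The method of images gives the classical formulas (see \cite{BS02})
\begin{align}
q_t(x,y)&=p_t^\star(x,y)-\sum_{k\geq1}(-\eta)^{k-1}\,\sS_x\sS_y\,p_t(2km-x-y),\label{eq:q}\\
h_t(x)&=\sum_{k\geq0}(-\eta)^k\,\sS_x\,\ell_t\big((2k+1)m-x\big).\label{eq:h}
\end{align}
Note that $q_t$ is symmetric, and that it vanishes as $m\downarrow x\vee y$.

\begin{lem}\label{lem:one}
Under $W^1_{x,y}$, the maximum $M$ of the path and the first time $T$ at which it is attained have joint density $2h_t(x)h_{1-t}(y)$, for $m>x\vee y$ and $t\in(0,1)$.
\end{lem}

\begin{proof}
For $a>0$, $t\mapsto\ell_t(a)$ is the density of the time a Brownian motion takes to rise by $a$. Hence $\int_0^t\ell_s(a)\ell_{t-s}(b)\,ds=\ell_t(a+b)$ for $a,b>0$. Convolving two copies of \eqref{eq:h} and comparing with \eqref{eq:q}, we get
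\[
2\int_0^th_s(x)h_{t-s}(z)\,ds=\sum_{k\geq1}2k(-\eta)^{k-1}\,\sS_x\sS_z\,\ell_t(2km-x-z)=\partial_mq_t(x,z).
\]
The right hand side is the density of the maximum under $W^t_{x,z}$. Now $T\leq t$ means that the maximum over $[0,t]$ is not exceeded on $[t,1]$. By the Markov property at time $t$,
\begin{align*}
W^1_{x,y}(M\in dm,\,T\leq t)/dm&=\int_{z<m}\partial_mq_t(x,z)\,q_{1-t}(z,y)\,dz\\
&=2\int_0^th_s(x)\int_{z<m}q_{1-t}(y,z)\,h_{t-s}(z)\,dz\,ds,
\end{align*}
where $z$ runs over the state space of $X$. The inner integral is $h_{1-s}(y)$, again by the Markov property.
\end{proof}

\subsection{Non-intersecting paths with distinct endpoints}

\begin{prop}\label{prop:km}
Let $0<x_1<\dots<x_N$ and $0<y_1<\dots<y_N$. Condition $N$ independent bridges of $X$, the $i$-th going from $x_i$ to $y_i$ in time $1$, not to intersect. For $m>x_N\vee y_N$, the top path stays below $m$ with probability $\det[q_1(x_i,y_j)]/\det[p_1^\star(x_i,y_j)]$, and its max and argmax have joint density
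\begin{equation}\label{eq:km}
\frac{\det\big[q_1(x_i,y_j)+2h_t(x_i)h_{1-t}(y_j)\big]-\det\big[q_1(x_i,y_j)\big]}{\det\big[p^\star_1(x_i,y_j)\big]}.
\end{equation}
\end{prop}

\begin{proof}
For a permutation $\sigma$ let $\mu_\sigma=\bigotimes_iW^1_{x_i,y_{\sigma(i)}}$. We claim that for every bounded measurable function $\Phi$ of the upper envelope $t\mapsto\max_iX_i(t)$,
\begin{equation}\label{eq:swap}
\mu_{\rm id}(\Phi;\ \text{no two paths meet})=\sum_\sigma\sgn(\sigma)\,\mu_\sigma(\Phi).
\end{equation}
Indeed, let $E_{ij}$ be the event that some paths meet, and that $(i,j)$ is the lexicographically first pair to do so at the first meeting time. Exchange paths $i$ and $j$ from that time on. This preserves $E_{ij}$ and the envelope, and by the strong Markov property it carries $\mu_\sigma|_{E_{ij}}$ to $\mu_{\sigma\circ(ij)}|_{E_{ij}}$. So the contributions of $E_{ij}$ to the sum cancel in pairs. Paths which never meet keep their order, which forces $\sigma={\rm id}$. This proves \eqref{eq:swap}.

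Taking $\Phi=1$ gives the normalization $\det[p_1^\star(x_i,y_j)]$, and taking the indicator that the envelope stays below $m$ gives the first assertion.

Under $\mu_\sigma$ the paths are independent and their maxima have densities, so exactly one path realizes the maximum of the envelope. By Lemma \ref{lem:one}, the max and the argmax of the envelope have density
\[
\sum_{i=1}^N2h_t(x_i)h_{1-t}(y_{\sigma(i)})\prod_{j\neq i}q_1(x_j,y_{\sigma(j)}).
\]
Let $Q=[q_1(x_i,y_j)]$ and $R=[2h_t(x_i)h_{1-t}(y_j)]$. Summing over $\sigma$ with signs, we obtain the sum over $i$ of the determinant of $Q$ with its $i$-th row replaced by that of $R$. This equals $\det(Q+R)-\det Q$, because $R$ has rank one and so the terms of $\det(Q+R)$ containing two or more rows of $R$ vanish.
\end{proof}

\subsection{The three models}\label{sec:models}

Let $B^\theta$ be the system in Proposition \ref{prop:km} with $x_i=y_i=i\theta$. The system $B=(B_1,\dots,B_N)$ is the continuous process, vanishing at times $0$ and $1$, whose finite-dimensional densities at times in $(0,1)$ are the limits of those of $B^\theta$ as $\theta\downarrow0$ (see \cite[Secs.~2.2 and 3]{TW07}). For both $B^\theta$ and $B$, given the paths outside $(\delta,1-\delta)$, the paths inside are bridges of $X$ conditioned not to intersect. Scheff\'e's lemma, applied to the positions at times $\delta$ and $1-\delta$, thus shows that
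\begin{equation}\label{eq:tv}
B^\theta|_{[\delta,1-\delta]}\xrightarrow[\theta\downarrow0]{}B|_{[\delta,1-\delta]}\quad\text{in total variation, for each }\delta\in(0,\tfrac12).
\end{equation}

\section{Joint distribution of the max and the argmax}\label{sec:joint}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $0<a<b$. For $m\in[a,b]$, $t\in(0,1)$ and complex $|x|,|y|\leq a/2$, the series for $q_1(x,y)$ and $h_t(x)$ converge uniformly and are uniformly bounded. This is clear for $q_1$. For $h_t$, each argument $w=(2k+1)m\pm x$ has $|\arg w|\leq\pi/6$, so
\[
|\ell_t(w)|\leq|w|\,t^{-3/2}e^{-|w|^2/4t}\leq C|w|^{-2},
\]
which is summable in $k$. We may therefore expand term by term in the functions
\[
\gamma_n(x)=(2\pi)^{-1/4}e^{-x^2/2}\frac{x^n}{\sqrt{n!}};
\]
this is simply a Taylor expansion after multiplication by $e^{x^2/2}$. We say that $F$ \emph{has matrix} $(F_{nn'})$ if
\[
F(x,y)=c\sum_{n,n'\in\Lambda}F_{nn'}\,\gamma_n(x)\gamma_{n'}(y).
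\]
We need two lemmas, which are proved in Section \ref{sec:lemmas}.

\begin{lem}\label{lem:hermite}
The functions $p_1^\star(x,y)$, $q_1(x,y)$ and $2h_t(x)h_{1-t}(y)$ have, respectively, the matrices
\[
\delta_{nn'},\qquad\delta_{nn'}-\langle\varphi_n,\varrho^\star_{\sqrt2m}\varphi_{n'}\rangle\qquad\text{and}\qquad\psi^\star_{m,t}(n)\,\psi^\star_{m,1-t}(n').
\]
\end{lem}

\begin{lem}\label{lem:merge}
If $F$ is holomorphic and bounded on $\{|x|,|y|<a/2\}$ and has matrix $(F_{nn'})$, then
\[
\lim_{\theta\downarrow0}\frac{\det[F(i\theta,j\theta)]_{i,j=1}^N}{\det[p_1^\star(i\theta,j\theta)]_{i,j=1}^N}=\det[F_{nn'}]_{n,n'\in\Lambda_N},
\]
uniformly over any uniformly bounded family of such $F$.
\end{lem}

Let $(\cm^\theta,\ct^\theta)$ be the max and the argmax of $B^\theta_N$, and let $f^\theta$ be their density \eqref{eq:km}. Write $G(m)=\det(\sI-\sA_m)$, and let $f$ be the first expression in \eqref{eq:dens}. Proposition \ref{prop:km} and the two lemmas give
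\begin{equation}\label{eq:conv}
\pp(\cm^\theta\leq m)\longrightarrow G(m),\qquad f^\theta\longrightarrow f\ \text{ uniformly on }[a,b]\times(0,1).
\end{equation}
These are the formulas we are after. It remains to check that they describe $B$ itself.

By \eqref{eq:conv}, $f\geq0$ and $\int_a^b\int_0^1f\,dt\,dm=G(b)-G(a)$. As $b\to\infty$ we have $\sA_b\to0$, so $G(b)\to1$. As $a\downarrow0$ we have $G(a)\to0$. On the line this is because $\sI-\sK\varrho_0\sK$ annihilates the even function $\varphi_0$. On the half-line it is because $G(a)\leq\pp(B_N(\frac12)\leq a)$, by \eqref{eq:tv}. Hence $f$ is a probability density, and the distribution function of its first marginal is $G$.

Let $D\subset(0,\infty)\times(0,1)$ be compact, and use a subscript $\delta$ for the max and the first argmax over $[\delta,1-\delta]$. For small $\delta$, the event $(\cm^\theta,\ct^\theta)\in D$ implies $(\cm^\theta_\delta,\ct^\theta_\delta)\in D$. So \eqref{eq:tv} and \eqref{eq:conv} give
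\[
\pp\big((\cm_\delta,\ct_\delta)\in D\big)\geq\int_Df .
\]
If $\cm>0$ then $(\cm_\delta,\ct_\delta)=(\cm,\ct)$ for small $\delta$, and if $\cm=0$ then neither pair lies in $D$. Letting $\delta\downarrow0$ we get $\pp((\cm,\ct)\in D)\geq\int_Df$ for every compact $D$. Both sides are probability measures, so they are equal. Thus $(\cm,\ct)$ has density $f$, and $\pp(\cm\leq m)=G(m)$. The whole argument applies equally to the last maximizer, which therefore has the same law as the first one and coincides with it almost surely.

Finally, given $m>0$, choose $\delta$ so that $B_N<m$ outside $(\delta,1-\delta)$ with positive probability. On that event the non-intersecting bridges inside have positive conditional probability of staying below $m$. So $G(m)>0$ and $\sI-\sA_m$ is invertible. The second line of \eqref{eq:dens} follows because $\Psi_{m,t}$ has rank one.\qed

\subsection{Proof of Lemmas \ref{lem:hermite} and \ref{lem:merge}}\label{sec:lemmas}

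\begin{proof}[Proof of Lemma \ref{lem:hermite}]
It is enough to consider real $x,y$. By \eqref{eq:gen},
\[
\Gamma_x(u):=\sum_{n\geq0}\gamma_n(x)\varphi_n(u)=(2\pi^2)^{-1/4}e^{-(u-\sqrt2x)^2/2}.
\]
Thus $\langle\Gamma_x,\Gamma_y\rangle=p_1(x-y)$ and $\varrho_{\sqrt2r}\Gamma_y=\Gamma_{2r-y}$, which means that
\[
p_1(x-y)=\sum_{n\geq0}\gamma_n(x)\gamma_n(y),\qquad p_1(2r-x-y)=\sum_{n,n'\geq0}\langle\varphi_n,\varrho_{\sqrt2r}\varphi_{n'}\rangle\,\gamma_n(x)\gamma_{n'}(y).
\]
By parity, $\sS\gamma_n=c\gamma_n$ for $n\in\Lambda$, and $\sS\gamma_n=0$ otherwise. Together with \eqref{eq:q}, this gives the first two matrices.

For the third, take $u=rg$ and $z=x\sqrt{(1-t)/t}$ in \eqref{eq:gen} to get
\[
p_t(r-x)=2^{-1/4}t^{-1/2}e^{(2t-1)r^2g^2/2}\sum_{n\geq0}\Big(\frac{1-t}t\Big)^{n/2}\varphi_n(rg)\,\gamma_n(x).
\]
Differentiating in $r$ produces \eqref{eq:psi}:
\[
\ell_t(r-x)=-\kappa_t(r)\sum_{n\geq0}\psi_{r,t}(n)\gamma_n(x),\qquad\kappa_t(r)=2^{-3/4}(tg)^{-1/2}e^{(2t-1)r^2g^2/2}.
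\]
Since $\kappa_t((2k+1)m)=\kappa_t(m)\,e^{2k(k+1)(2t-1)m^2g^2}$, substituting in \eqref{eq:h} yields
\[
h_t(x)=-\sqrt c\,\kappa_t(m)\sum_{n\in\Lambda}\psi^\star_{m,t}(n)\gamma_n(x).
\]
To finish, note that $g(1-t)=g(t)$ and hence $2\kappa_t(m)\kappa_{1-t}(m)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:merge}]
By the Cauchy--Binet formula,
\[
\det[F(i\theta,j\theta)]=c^N\sum_{I,J}\det[\gamma_n(i\theta)]_{i\leq N,\,n\in I}\,\det[F_{nn'}]_{n\in I,\,n'\in J}\,\det[\gamma_{n'}(j\theta)]_{j\leq N,\,n'\in J},
\]
where $I$ and $J$ run over the $N$-element subsets of $\Lambda$. The $(I,J)$ term is divisible by $\theta$ to the power $\sum_{n\in I}n+\sum_{n\in J}n$. This exponent takes its least value $L$ only at $I=J=\Lambda_N$. Therefore
\[
\det[F(i\theta,j\theta)]=V\theta^L\det[F_{nn'}]_{n,n'\in\Lambda_N}+\mathcal O(\theta^{L+1}).
\]
Here $V$ does not depend on $F$, and it is a positive multiple of the square of $\det[i^n]_{i\leq N,\,n\in\Lambda_N}$, a non-zero Vandermonde determinant. The error is uniform by Cauchy's estimates, since the left hand side is holomorphic in $|\theta|<a/2N$ and bounded there by $N!\sup|F|^N$. Now divide by the same expansion for $p_1^\star$, whose matrix is the identity.
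\end{proof}

\section{Small deviations for the argmax for non-intersecting Brownian bridges}\label{sec:tails}

In this section we work in the bb case and prove Theorem \ref{thm:tails}. By time reversal, $\pp(|\ct-\frac12|>\ep)=2\,\pp(\ct>\frac12+\ep)$. We use three known facts.

First, the process
\[
\lambda(s)=\sqrt2\cosh(s)\,B_N\big(\tfrac12(1+\tanh s)\big),\qquad s\in\rr,
\]
is stationary, and $\lambda(0)$ is the largest eigenvalue of the $N\times N$ GUE with weight $e^{-x^2}$ \cite[Sec.~2.2.1]{TW07}. Note that $\sqrt2\cm=\sup_s\lambda(s)/\cosh s$.

Second, by \cite[Thm.~1]{LR10} there is a universal constant $C_0$ such that
\begin{equation}\label{eq:lr}
\pp\big(\lambda(0)\leq\sqrt{2N}(1-\delta)\big)\leq C_0e^{-N^2\delta^3/C_0}\qquad\text{for }0<\delta\leq1 .
\end{equation}

Third, the sequence $N^{1/6}(\cm-\sqrt N)$ is tight. This follows from \eqref{eq:loe} and the convergence in distribution of $N^{-1/3}(\lambda_{\rm LOE}(N)-4N)$ \cite{Jon01}.

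\subsection{Upper bound}

As in \cite{QR15,NR17b}, we split according to the size of $\cm$. Stationarity then takes the place of estimates on the joint density. Define $s>0$ by $\tanh s=2\ep$, and let $r>0$. If $\ct>\frac12+\ep$ and $\sqrt2\cm>r$, then for some $u>s$ we have
\[
\lambda(u)>r\cosh u\geq r\cosh(s)\cosh(u-s).
\]
Shifting time by $s$, and using also $\sqrt2\cm\geq\lambda(0)$, we get
\begin{equation}\label{eq:split}
\pp(\ct>\tfrac12+\ep)\leq\pp(\lambda(0)\leq r)+\pp(\sqrt2\cm>r\cosh s).
\end{equation}
For the last term we use the following bound. The exponential weight in its proof is borrowed from \cite[Sec.~4.1]{NR17b}.

\begin{lem}\label{lem:right}
For all $R,s>0$ we have $\pp(\sqrt2\cm>R)\leq(1-e^{-2s})^{-1}e^{2Ns-R^2\tanh s}$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_N$ be real orthonormal eigenfunctions of the symmetric operator $\sK\varrho_R\sK$ which span the range of $\sK$, with eigenvalues $\nu_i\in[-1,1]$. By \eqref{eq:max}, the probability equals $1-\prod_i(1-\nu_i)\leq\sum_i|\nu_i|$. For any real $\omega$, the Cauchy--Schwarz inequality gives
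\[
|\nu_i|=\Big|\int_\rr e^{\omega(x-R)}v_i(x)\cdot e^{\omega(R-x)}v_i(2R-x)\,dx\Big|\leq\int_\rr e^{2\omega(x-R)}v_i(x)^2\,dx .
\]
By Mehler's formula, with $z=e^{-2s}$,
\[
\sum_iv_i(x)^2=\sum_{n<N}\varphi_n(x)^2\leq z^{-N}\sum_{n\geq0}z^n\varphi_n(x)^2=\frac{z^{-N}e^{-x^2\tanh s}}{\sqrt{\pi(1-z^2)}} .
\]
Integrating, $\sum_i|\nu_i|\leq(1-z)^{-1}z^{-N}e^{\omega^2\coth s-2\omega R}$. Take $\omega=R\tanh s$.
\end{proof}

Choose $r=\sqrt{2N}(1-\delta)$ with $\delta=(\frac43C_0)^{1/3}sN^{-1/3}$. Since $\tanh s\leq2\ep_0$ and $N\geq n_0$, we have $\delta<1$ if $n_0$ is large. By \eqref{eq:lr}, the first term in \eqref{eq:split} is at most $C_0e^{-\frac43Ns^3}$. Since $r^2\geq2N(1-2\delta)$, Lemma \ref{lem:right} bounds the second term by
\[
(1-e^{-2s})^{-1}\exp\big(-N(\sinh2s-2s)+2\delta N\sinh2s\big).
\]
The upper bound follows from $\sinh2s-2s\geq\frac43s^3$ and $2\ep\leq s\leq C\ep$.

\subsection{Lower bound}

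We force the argmax into place by raising the top path, which can only help it avoid the others. Changes of measure of this kind are a familiar use of the Brownian Gibbs property of \cite{CH14}. Let $t_j=\frac12+j\ep$ for $j=1,2,3$, let $d=\sqrt N\ep^2$, and consider the event
\[
E=\big\{\cm\leq\sqrt N+d,\ \ B_N(t_j)\geq\sqrt N-37d\ \text{ for }j=1,2,3\big\}.
\]
Since $d\geq n_0^{2/3}N^{-1/6}$, tightness shows that the first condition fails with small probability when $n_0$ is large. The variable $B_N(t_j)$ has the law of $\lambda(0)\sqrt{(1-4j^2\ep^2)/2}$, and $(1-\ep^2)\sqrt{1-36\ep^2}\geq1-37\ep^2$. So, by \eqref{eq:lr} with $\delta=\ep^2$, each of the other conditions fails with probability at most $C_0e^{-n_0^2/C_0}$. Hence $\pp(E)\geq\frac12$ for large $n_0$.

Let $\zeta\geq0$ be the tent function supported on $[t_1,t_3]$ with peak $\zeta(t_2)=39d$. On $E$ we have $B_N(t_2)+\zeta(t_2)>\cm$, so all maximizers of $B_N+\zeta$ lie in $(t_1,t_3)$.

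Given the lower paths and the values of $B_N$ outside $(t_1,t_3)$, the path $B_N$ on $[t_1,t_3]$ is a Brownian bridge $\beta$ conditioned to stay above $B_{N-1}$. If $\beta$ stays above $B_{N-1}$, then so does $\beta+\zeta$. The Cameron--Martin formula for the unconditioned bridge,
\[
\mathbb E\big[\Phi(\beta)\big]=\mathbb E\Big[\Phi(\beta+\zeta)\,e^{-\int\zeta'\,d\beta-\frac12\int(\zeta')^2}\Big],
\]
therefore gives
\[
\pp(\ct>t_1)\geq\mathbb E\Big[\mathbf 1_E\,e^{-\int\zeta'\,dB_N-\frac12\int(\zeta')^2}\Big].
\]
On $E$,
\[
\int\zeta'\,dB_N+\frac12\int(\zeta')^2=\frac{39d}\ep\big(2B_N(t_2)-B_N(t_1)-B_N(t_3)+39d\big)\leq39\cdot115\,\frac{d^2}\ep .
\]
Since $d^2/\ep=N\ep^3$, we conclude that $\pp(|\ct-\frac12|>\ep)\geq e^{-4485N\ep^3}$. This completes the proof of Theorem \ref{thm:tails}.\qed

\end{document}
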